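\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,cite,algorithm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\longthmtitle}[1]{\mbox{}\textup{\textbf{(#1):}}}
\newcommand{\oprocend}{\unskip\hfill\hbox{$\bullet$}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tini}{{T_{\textup{ini}}}}
\newcommand{\Tf}{{T_{\textup{f}}}}
\newcommand{\lini}{\lambda_{\textup{ini}}}
\newcommand{\col}{\textup{col}}
\newcommand{\diag}{\textup{diag}}
\newcommand{\val}{\textup{val}}
\newcommand{\Rbar}{\overline{R}}

\title{Distributionally Robust DeePC with Hankel Data:\\ The Exact Regularizer and Its Optimal Tractable Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

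\begin{document}
\maketitle

\begin{abstract}
We revisit the distributionally robust data-enabled predictive control (DeePC) problem of Coulson, Lygeros and D\"orfler. Their main theorem bounds the worst-case expected cost by a norm-regularized cost, with equality under a support condition that Hankel data do not satisfy. We give the exact regularizer for Hankel data of depth $L$. The norm regularizer can exceed it by a factor between $\sqrt L$ and order $L$, which we determine up to a constant. For convex Lipschitz stage costs and a transport cost built from the $q$-norm, $q\ge2$, we construct a tractable regularizer whose loss is arbitrarily close to a constant $K_q<1.783$, for every horizon and data length. Under the Unique Games Conjecture, no polynomial-time method has a smaller constant. For $1<q<2$ no constant is possible unless $\mathrm P=\mathrm{NP}$, and for $q=1$ there is a closed form.
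\end{abstract}

\section{Introduction}

Data-enabled predictive control (DeePC)~\cite{deepc} replaces a system model by a Hankel matrix of measured trajectories~\cite{willems}. With noisy measurements the method needs a regularizer, and the choice of regularizer determines which errors in the data the controller is protected against.

Coulson, Lygeros and D\"orfler~\cite{source} derived a regularizer from Wasserstein distributionally robust optimization~\cite{mek}. Their Theorem~IV.2 bounds the worst-case expected cost by the nominal cost plus a norm penalty. The bound is exact if the rows of the data matrix can be perturbed separately. In a Hankel matrix they cannot, because consecutive block rows contain almost the same samples. This paper asks how much the bound loses for that reason, and how much of the loss an efficient method can recover.

The same authors point out the difficulty in~\cite{chance}. They restore tightness by passing to Page matrices, which at depth $L$ have about $L$ times fewer columns. For Hankel matrices their result remains an upper bound. Huang et al.~\cite{huang} keep the Hankel structure and obtain a semidefinite program for a min-max problem with quadratic cost and bounded uncertainty. That result does not cover the Lipschitz costs and the transport metric of~\cite{source}. Other work places the ambiguity set on the predicted trajectory instead of the data~\cite{micheli,urkmez}. We know of no earlier tractable reformulation of the Hankel problem in~\cite{source} whose loss is bounded independently of the horizon.

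Our approach relates the problem to the $q\to1$ norm of a matrix. For unstructured matrices, this norm has well-studied relaxations~\cite{nesterov,pisier} and hardness results~\cite{rs,brs,bv}. Two things prevent their direct use. The transport cost is a sum of norms over overlapping windows, and the matrices that occur are convolutions, which might be easier than general matrices.

\emph{Contributions:} We identify the exact regularizer by a short adaptation of~\cite{mek}, and determine the conservatism of the regularizer of~\cite{source}. Our main result is a tractable regularizer that is accurate up to an absolute constant, together with a matching hardness theorem. These results classify the problem, for stage costs, over the whole range $1\le q\le\infty$. The main new steps are a decomposition of the transport ball (Lemma~\ref{lem:profiles}) and a norm-preserving embedding of signed graphs into convolutions, up to a small error (Lemma~\ref{lem:embed}).

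\emph{Organization:} Section~\ref{sec:problem} states the problem and Section~\ref{sec:prelim} collects the tools. The results and their proofs are in Section~\ref{sec:main}. Section~\ref{sec:examples} works out two examples, and Section~\ref{sec:conclusion} concludes.

\emph{Notation:} We write $[n]=\{1,\dots,n\}$, $\col$ for vertical stacking, $e_j$ for a coordinate vector and $*$ for convolution of sequences extended by zero. Throughout, $1/q+1/r=1$. The induced norm $\max_{\|x\|_q\le1}\|Mx\|_s$ is $\|M\|_{q\to s}$, so that $\|M\|_{q\to1}=\|M^T\|_{\infty\to r}$. A hat marks measured data. To approximate a number $a\ge0$ within a factor $\kappa$ means to return a number in $[a,\kappa a]$.

\section{Problem Statement}\label{sec:problem}

The data come from an unknown system
\[
\begin{cases}
x(t+1)=Ax(t)+Bu(t)+Ev(t)\\
y(t)=Cx(t)+Du(t)+Fv(t)
\end{cases}
\]
with $m$ inputs, $p$ outputs and a random disturbance $v$. Put $L=\Tini+\Tf$. An offline trajectory of length $T$ is arranged in Hankel matrices $\col(\widehat U_{\rm p},\widehat U_{\rm f})$ and $\col(Y_{\rm p},Y_{\rm f})$, with $\Tini\ge1$ past block rows, $\Tf\ge1$ future block rows and $N=T-L+1$ columns. We assume $N\ge L$, which follows from persistency of excitation. The last $\Tini$ online measurements are $\hat u_{\rm ini},y_{\rm ini}$. The random data are
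\[
\xi=\begin{pmatrix}Y_{\rm p}&y_{\rm ini}\\ Y_{\rm f}&0\end{pmatrix}\in\real^{pL\times(N+1)}.
\]
Let $\Xi$ be the linear space of all such matrices in which $\col(Y_{\rm p},Y_{\rm f})$ is block Hankel. This is the support of $\xi$ when the outputs carry independent nondegenerate Gaussian noise.

The decision variable is $h=\col(g,-1)$. It ranges over the set $H$ defined by $\widehat U_{\rm p}g=\hat u_{\rm ini}$ and $\widehat U_{\rm f}g\in\mathcal U$, with $\mathcal U$ convex. The cost is
\[
c(\xi,h)=f(\widehat U_{\rm f}g,Y_{\rm f}g)+\lini\|Y_{\rm p}g-y_{\rm ini}\|_1,
\]
where $\lini>0$ and $f(u,y)$ is finite, convex, and Lipschitz in $y$.

As in~\cite{source}, $\|\xi\|_{\rm W}$ is the sum of the norms of the rows of $\xi$. We take the row norm to be the $q$-norm. The choice $q=\infty$ is the one that yields $1$-norm regularization. Let $B_\eps(\widehat\Prob)$ be the set of distributions on $\Xi$ that admit a coupling with $\widehat\Prob$ satisfying $\Exp\|\xi-\xi'\|_{\rm W}\le\eps$. The problem is
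\begin{equation}\label{eq:dro}
\inf_{h\in H}\ \sup_{Q\in B_\eps(\widehat\Prob)}\Exp_Q\{c(\xi,h)\}.
\end{equation}
In~\cite{source}, $\widehat\Prob$ is the point mass at the measured $\hat\xi$. We allow any distribution on $\Xi$ with finite mean.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Norm Regularizer}
As $s\to\infty$, the quotient $(f(u,y+sz)-f(u,y))/s$ increases to a sublinear function $f^\infty(z)$ that does not depend on $(u,y)$~\cite[Theorem~8.5]{rock}. Put $\lambda_{\rm f}=\max_{j,\pm}f^\infty(\pm e_j)$ and
\[
R_0(h)=\max\{\lambda_{\rm f}\|g\|_r,\ \lini\|h\|_r\}.
\]
For $f=f_1(u)+f_2(y)$, the number $\lambda_{\rm f}$ is the supremum of $\|\theta\|_\infty$ over the domain of the conjugate of $f_2$. In this notation, \cite[Theorem~IV.2]{source} bounds the supremum in~\eqref{eq:dro} by $c(\hat\xi,h)+\eps R_0(h)$.

\subsection{Perturbations of a Hankel Matrix}
A perturbation of one output channel is a vector $\delta\in\real^{T+\Tini}$, listing $T$ offline samples and then $\Tini$ online samples. Its row $k\in[L]$ is
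\[
\delta^{[k]}=(\delta_k,\dots,\delta_{k+N-1},\delta_{T+k}),
\]
with last entry $0$ if $k>\Tini$. Define a norm and a matrix $G(h)$, linear in $h\in\real^{N+1}$, by
\[
\|\delta\|_{\rm H}=\sum_{k=1}^L\|\delta^{[k]}\|_q,\qquad (G(h)\delta)_k=\langle\delta^{[k]},h\rangle.
\]
Let $I_t\subseteq[L]$ be the set of rows in which $\delta_t$ occurs. For an online sample it is a singleton. For an offline sample it is the interval from $\max\{1,t-N+1\}$ to $\min\{t,L\}$, which contains $1$ or $L$ because $N\ge L$.

Put $\varphi(z_{\rm p},z_{\rm f})=\lini\|z_{\rm p}\|_1+f^\infty(z_{\rm f})$, and let $\varphi_i\colon\real^L\to\real$ be its restriction to the coordinates of channel $i$.

We say that $f$ is a \emph{sum of stage costs} if $f(u,y)=\sum_k\ell_k(u,y_k)$, where each $\ell_k$ is convex, and Lipschitz in the output $y_k\in\real^p$ at stage $k$. Examples are arbitrary norms of the tracking error at each stage, Huber losses, and distance penalties for convex output constraints. A sublinear function of one variable has the form $bz+w|z|$ with $w\ge0$. Hence, for such $f$,
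\[
\varphi_i(z)=\sum_{k=1}^L(b_{ik}z_k+w_{ik}|z_k|),
\]
with $b_{ik}=0$ and $w_{ik}=\lini$ for $k\le\Tini$. We set $\Lambda_i=\col(b_i^T,\diag(w_i))\in\real^{(L+1)\times L}$.

\subsection{Semidefinite Relaxation of Matrix Norms}
Let $q\ge2$, and let $\bar q$ be the exponent conjugate to $q/2$. The standard relaxation~\cite{nesterov} of $\|M\|_{q\to1}$ is
\begin{equation}\label{eq:sdp}
\begin{aligned}
S_q(M)=\min_{\mu,\nu}\ &\tfrac12(\|\mu\|_1+\|\nu\|_{\bar q})\\
\textup{s.t. }&\begin{pmatrix}\diag(\mu)&M\\M^T&\diag(\nu)\end{pmatrix}\succeq0.
\end{aligned}
\end{equation}
This program is strictly feasible, and conic duality gives
\begin{equation}\label{eq:vectors}
S_q(M)=\max\sum_{j,i}M_{ji}\beta_i\langle a_j,b_i\rangle,
\end{equation}
over Euclidean unit vectors $a_j,b_i$ and $\beta\ge0$ with $\|\beta\|_q\le1$. In particular,
\[
\|M\|_{q\to1}\le S_q(M)\le\||M|\|_{q\to1},
\]
where $|M|$ is taken entrywise. Define
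\[
K_q=\sup_{M\ne0}S_q(M)/\|M\|_{q\to1}.
\]
Then $K_\infty$ is the real Grothendieck constant, which is less than $1.783$, and $K_2=\sqrt{\pi/2}$; see~\cite{pisier}. Applying the case $q=\infty$ to $M\diag(\beta)$ shows that $K_q\le K_\infty$.

\subsection{Tools for the Lower Bounds}
Besides the NP-hardness of Max-Cut, we use the following.

(F1)~\cite[Section~6]{bv}. For fixed $2<s\le s'\le\infty$ with $s$ finite, it is NP-hard to approximate $\|M\|_{s'\to s}$ within any constant factor.

(F2) Invariance~\cite{moo},~\cite[Sections~9.1 and~11.6]{odonnell}. The \emph{influence} of a variable on a multilinear polynomial $P$ is the sum of the squared coefficients of the monomials containing it. Fix bounds on the degree of $P$ and on the sum of its squared coefficients, and fix a Lipschitz function $\chi$. Then the difference between the values of $\Exp\chi(P)$ under independent uniform signs and under independent standard Gaussians tends to $0$, uniformly in $P$, as the largest influence tends to $0$. Under both laws, $\Exp P^4\le9^{\deg P}(\Exp P^2)^2$. By truncation, the statement therefore also holds for locally Lipschitz $\chi$ of at most quadratic growth.

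A \emph{unique game} is a biregular bipartite graph on $V\cup V'$, with a permutation $\psi_e$ of an alphabet $\mathcal A$ on each edge. A labelling $\ell$ satisfies $e=(v,v')$ if $\ell(v')=\psi_e(\ell(v))$. We use the Unique Games Conjecture~\cite{khot,kr} in its standard biregular form.

(UGC) For every $\gamma>0$ there is an alphabet for which it is NP-hard to distinguish games in which a fraction $1-\gamma$ of the edges can be satisfied from games in which at most a fraction $\gamma$ can.

A proof of the conjecture is given in the recent preprint~\cite{ugt}. We keep it as an explicit hypothesis in the one place where it is needed.

\section{Main Results}\label{sec:main}

We begin with the exact value of the worst-case cost. Define
\begin{equation}\label{eq:R}
R(h)=\max_{i\in[p]}\ \max_{\|\delta\|_{\rm H}\le1}\varphi_i(G(h)\delta).
\end{equation}

\begin{theorem}\label{thm:exact}\longthmtitle{Exact Reformulation}
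For all $q\in[1,\infty]$, $\eps\ge0$ and $h\in H$,
\[
\sup_{Q\in B_\eps(\widehat\Prob)}\Exp_Q\{c(\xi,h)\}=\Exp_{\widehat\Prob}\{c(\xi,h)\}+\eps R(h).
\]
The function $R$ is a seminorm on $\real^{N+1}$, and $R\le R_0$. For $q=1$,
\[
R(h)=\max_{i,t,\pm}\ \varphi_i(\pm G(h)e_t)/|I_t|.
\]
\end{theorem}
\smallskip

The next result measures the difference between $R$ and $R_0$ for weighted $1$-norm tracking costs.

\begin{theorem}\label{thm:gap}\longthmtitle{Conservatism of the Norm Regularizer}
Let $p=1$ and $\varphi(z)=\sum_{k=1}^Lw_k|z_k|$. Put
\[
\omega=L\|w\|_\infty/\|w\|_{\max\{2,r\}}\in[\sqrt L,L].
\]
Then, with the supremum over all $N\ge L$ and $h=\col(g,-1)$,
\[
\omega\le\sup R_0(h)/R(h)\le\sqrt2\,\omega+1.
\]
For equal weights, $\omega=L^{\max\{1/2,1/q\}}$.
\end{theorem}
\smallskip

To remove this dependence on $L$, we use \emph{profiles} $\pi\in\real_{\ge0}^L$, which divide the transport budget among the rows. Let $D_\pi$ be the diagonal matrix whose entry $t\in[T+\Tini]$ is
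\[
\Big(\sum_{k\in I_t}\pi_k^{1-q}\Big)^{-1/q}\ \text{ if }q<\infty,\qquad \min_{k\in I_t}\pi_k\ \text{ if }q=\infty.
\]
For $q<\infty$ only positive profiles are used. Given a finite set $\Pi$ of profiles, put
\begin{equation}\label{eq:Rbar}
\Rbar(h)=\max_{i\in[p]}\ \max_{\pi\in\Pi}\ S_q(\Lambda_iG(h)D_\pi).
\end{equation}

\begin{theorem}\label{thm:main}\longthmtitle{Tractable Reformulation}
Let $f$ be a sum of stage costs, $q\in[2,\infty]$ and $\eta\in(0,1]$. There is an explicit set $\Pi$ of $(L/\eta)^{O(1/\eta)}$ profiles such that, for all $h=\col(g,-1)$,
\[
R(h)\le\Rbar(h)\le(1+\eta)\min\{K_qR(h),\,R_0(h)\}.
\]
For $q=\infty$ this holds with $\eta=0$, where $\Pi$ consists of the $2L-1$ uniform distributions on the intervals of $[L]$ that contain $1$ or $L$. If $f\ge0$, every minimizer of $\Exp_{\widehat\Prob}\{c(\xi,h)\}+\eps\Rbar(h)$ over $H$ solves~\eqref{eq:dro} within the factor $(1+\eta)K_q$.
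\end{theorem}
\smallskip

By~\eqref{eq:sdp}, the epigraph of $\Rbar$ is described by $p|\Pi|$ linear matrix inequalities of size $L+1+T+\Tini$ and as many norm constraints. For fixed $q$ and $\eta$ this description has polynomial size, and $\Rbar$ can be evaluated to prescribed accuracy in polynomial time. This leads to Algorithm~\ref{alg}.

\begin{algorithm}
\caption{Hankel-Robust DeePC}\label{alg}
\textbf{Input:} offline data, recent measurements, radius $\eps$
\begin{enumerate}
\item Minimize $c(\hat\xi,h)+\eps\Rbar(h)$ over $h=\col(g,-1)\in H$.
\item Apply an initial part of the input sequence $\widehat U_{\rm f}g$.
\item Refresh $\hat u_{\rm ini},\hat y_{\rm ini}$ and repeat.
\end{enumerate}
\end{algorithm}

One would like a reformulation that is both exact and tractable. The next theorem rules this out for every $q>1$, unless $\mathrm P=\mathrm{NP}$. It also shows that the constant and the range of $q$ in Theorem~\ref{thm:main} are optimal.

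\begin{theorem}\label{thm:hard}\longthmtitle{Optimality}
Fix a rational $q>1$ or $q=\infty$. Consider instances with $p=\Tini=\lini=1$ and $f(u,y)=\sum_kw_k\|y_k-y_k^{\rm ref}\|_1$, where $w_k\in\{0,1\}$. It is NP-hard to approximate $R(h)$
\begin{enumerate}
\item[(i)] within any constant factor less than $K_q$, if $q\ge2$ and (UGC) holds;
\item[(ii)] within any constant factor, if $q<2$;
\item[(iii)] within the factor $1+T^{-2}$, even if all $w_k=1$.
\end{enumerate}
If $p$ is unrestricted, the same statements hold for the optimal value of~\eqref{eq:dro} with $\widehat\Prob$ a point mass.
\end{theorem}

\begin{remark}
The metric is that of~\cite{source}, and the true law of $\xi$ is supported on $\Xi$. Any radius that places this law in the Wasserstein ball with a given confidence, as in~\cite{source,chance}, therefore also makes $\Exp_{\widehat\Prob}\{c\}+\eps\Rbar$ an upper bound on the out-of-sample cost, with the same confidence.\oprocend
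\end{remark}

\begin{remark}
For $q>2$, Theorem~\ref{thm:main} needs some restriction on $f$ beyond the Lipschitz property. Take $p=1$ and $f=\|My\|_s$ with finite $s\in(2,q]$. Let $g=e_L$, $N\ge2L$ and $\lini\to0$. The offline samples that affect the cost then lie in every row, so $LR(h)\to\|M\|_{q\to s}$, and (F1) applies.\oprocend
\end{remark}

\subsection{Proofs of the Reformulations}

\begin{proof}\longthmtitle{Theorem~\ref{thm:exact}}
Let $\Delta\in\Xi$ have channels $\delta^1,\dots,\delta^p$, so that $\|\Delta\|_{\rm W}=\sum_i\|\delta^i\|_{\rm H}$. By monotonicity of difference quotients and sublinearity,
\begin{align*}
c(\xi+\Delta,h)-c(\xi,h)&\le\varphi(\Delta h)\\
&\le\sum_i\varphi_i(G(h)\delta^i)\le R(h)\|\Delta\|_{\rm W}.
\end{align*}
Integration against a coupling gives the upper bound. Conversely, let $\Delta$ perturb a single channel by a maximizer of~\eqref{eq:R}. For $s>\eps$, translate a fraction $\eps/s$ of $\widehat\Prob$ by $s\Delta$. The resulting law lies in $B_\eps(\widehat\Prob)$, and the expected cost changes by
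\[
\eps\,\Exp_{\widehat\Prob}\{c(\xi+s\Delta,h)-c(\xi,h)\}/s.
\]
By dominated convergence this tends to $\eps R(h)$ as $s\to\infty$.

The function $R$ is a maximum of sublinear functions, and it is even because the unit ball is symmetric. H\"older's inequality and $\varphi_i(z)\le\sum_k|z_k|\max_\pm\varphi_i(\pm e_k)$ give $R\le R_0$. For $q=1$ we have $\|\delta\|_{\rm H}=\sum_t|I_t||\delta_t|$, and the extreme points of the unit ball are $\pm e_t/|I_t|$.
\end{proof}

The following lemma expresses $R$ through a convolution.

\begin{lemma}\label{lem:conv}
In the setting of Theorem~\ref{thm:gap}, let $\Gamma(g)=\max_{|\theta_k|\le w_k}\|\theta*g\|_r$. Then $R(h)\ge\max\{\Gamma(g)/L,\lini\}$. If $g$ is \emph{padded}, meaning that its first and last $L$ entries vanish, then $R(h)\le\Gamma(g)/L+\lini$.
\end{lemma}
\begin{proof}
Regarding $\theta*g$ as a vector in $\real^T$, we have
\[
\varphi(G(h)\delta)=\max_{|\theta_k|\le w_k}\Big\{\sum_{t\le T}(\theta*g)_t\delta_t-\sum_{k\le\Tini}\theta_k\delta_{T+k}\Big\}.
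\]
The lower bounds follow from $\|\delta\|_{\rm H}\le L\|\delta\|_q$ and from the choice $\delta=e_{T+1}$. If $g$ is padded, then $\theta*g$ is supported on $L\le t\le N$. These samples lie in every row, so their $q$-norm is at most $\|\delta\|_{\rm H}/L$. Also $\sum_k|\delta_{T+k}|\le\|\delta\|_{\rm H}$. This gives the upper bound.
\end{proof}

\begin{proof}\longthmtitle{Theorem~\ref{thm:gap}}
Choose $\theta_k=\pm w_k$ with independent uniform signs. For $2\le r<\infty$,
\[
\Exp|(\theta*g)_t|^r\ge\Big(\sum_kw_k^2g_{t-k+1}^2\Big)^{r/2}\ge\sum_kw_k^r|g_{t-k+1}|^r.
\]
For $1\le r\le2$, Khintchine's inequality $\Exp|\sum_k\pm x_k|\ge\|x\|_2/\sqrt2$ \cite{szarek} and Jensen's inequality give
\[
\Exp|(\theta*g)_t|^r\ge2^{-r/2}\|w\|_2^{r-2}\sum_kw_k^2|g_{t-k+1}|^r.
\]
Summing over $t$ yields $\Gamma(g)\ge\|w\|_{\max\{2,r\}}\|g\|_r/\sqrt2$. For $r=\infty$ this follows by taking a single nonzero $\theta_k$. By Lemma~\ref{lem:conv},
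\[
R_0(h)\le\|w\|_\infty\|g\|_r+\lini\le(\sqrt2\,\omega+1)R(h).
\]

Conversely, pad any $g\ne0$ with zeros and multiply it by a scalar tending to infinity. By Lemma~\ref{lem:conv}, $R_0/R$ tends to $L\|w\|_\infty\|g\|_r/\Gamma(g)$. For $r\ge2$, a unit impulse has $\Gamma(g)=\|w\|_r$, so this limit is $\omega$. For $r<2$, let $g$ consist of $n\to\infty$ independent uniform signs. Almost surely its autocorrelations at lags $1,\dots,L-1$ are $o(n)$. Thus $\|\theta*g\|_2^2\le(n+o(n))\|w\|_2^2$ uniformly in $\theta$. H\"older's inequality gives $\Gamma(g)\le(1+o(1))\|w\|_2\|g\|_r$, as required.
\end{proof}

For Theorem~\ref{thm:main} we replace the unit ball of $\|\cdot\|_{\rm H}$ by polynomially many weighted $q$-norm balls. The rounding of monotone sequences in the proof follows an idea of Birg\'e~\cite{birge}.

\begin{lemma}\label{lem:profiles}
There is a set $\Pi$ of the size stated in Theorem~\ref{thm:main}, equal to the stated set if $q=\infty$, such that
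\begin{enumerate}
\item[(a)] $\|D_\pi x\|_{\rm H}\le(1+\eta)\|x\|_q$ for all $\pi\in\Pi$ and all $x$;
\item[(b)] for $M=\Lambda_iG(h)$ with $h=\col(g,-1)$,
\[
\max_{\|\delta\|_{\rm H}\le1}\|M\delta\|_1\le\max_{\pi\in\Pi}\|MD_\pi\|_{q\to1}.
\]
\end{enumerate}
For $q=\infty$ one can take $\eta=0$.
\end{lemma}
\begin{proof}
Write $a_k=\|\delta^{[k]}\|_q$.

\emph{The case $q=\infty$.} Row $k$ of $D_\pi x$ has norm at most $\pi_k\|x\|_\infty$, which gives (a). For an interval $I$, write $D_I$ for the matrix of the uniform profile on $I$. Its entry $t$ is $1/|I|$ if $I_t\subseteq I$, and $0$ otherwise.

Let $\|\delta\|_{\rm H}\le1$. We can write $\delta_t=x_t\min_{k\in I_t}a_k$ with $\|x\|_\infty\le1$. Let $\mathcal I(s)$ be the set of maximal intervals of $\{k:a_k>s\}$. Since each $I_t$ is an interval,
\[
\delta=\int_0^\infty\sum_{I\in\mathcal I(s)}|I|\,D_Ix\,{\rm d}s.
\]
The total weight is $\int_0^\infty\sum_{I\in\mathcal I(s)}|I|\,{\rm d}s=\sum_ka_k\le1$. Hence $\|M\delta\|_1\le\max_I\|MD_I\|_{\infty\to1}$. An interval containing neither $1$ nor $L$ involves only online samples, and contributes at most $\lini$. The interval $\{1\}$ contributes at least $\lini$. This proves (b).

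\emph{The case $q<\infty$.} For $\delta=D_\pi x$, the definition of $D_\pi$ gives
\begin{equation}\label{eq:profile}
\|x\|_q^q=\sum_ka_k^q\pi_k^{1-q}.
\end{equation}
By H\"older's inequality, $\sum_ka_k\le\|x\|_q\|\pi\|_1^{1/r}$. So (a) holds if every profile has $\|\pi\|_1\le1+\eta$. If $a\le\pi$ entrywise and $\sum_ka_k\le1$, then~\eqref{eq:profile} gives $\|x\|_q\le1$. For (b) it therefore suffices that some profile dominates the row norms of some maximizer $\delta$.

Take a maximizer, and let $o_k$ be the $q$-norm of the offline part of row $k$. Keeping $\sum_{k\le\Tini}|\delta_{T+k}|$ fixed, make $|\delta_{T+k}|$ proportional to $o_k$. If all these $o_k$ vanish, make $|\delta_{T+k}|$ constant instead. Choose the signs so that the online and offline contributions to $(G(h)\delta)_k$ do not cancel. The objective does not decrease, since all past rows have weight $\lini$. The sum of the past row norms becomes
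\[
\Big\|\Big(\sum_{k\le\Tini}o_k,\ \sum_{k\le\Tini}|\delta_{T+k}|\Big)\Big\|_q,
\]
which by the triangle inequality is no larger than before. We therefore still have a maximizer.

Now $\|(\delta_k,\dots,\delta_L)\|_q$ is nonincreasing in $k$, and $\|(\delta_{L+1},\dots,\delta_{k+N-1})\|_q$ is nondecreasing. Thus, separately on the past and on the future rows, $a_k=\|(\alpha_k,\alpha'_k)\|_q$ for two nonnegative monotone sequences. Each of these four sequences has sum at most $1$.

Put $\tau=\eta/16$, and consider one such sequence $\alpha$, indexed from $1$ in nonincreasing order. Call the integers $\lceil(1+\tau)^j\rceil$, $j\ge0$, breakpoints. Replace $\alpha_k$ by its value at the largest breakpoint not exceeding $k$. That breakpoint is at least $k/(1+\tau)$. Each level set, and hence the sum, therefore grows by a factor of at most $1+\tau$. Next round the values up to the grid $\{(\tau/L)(1+\tau)^j:j\ge0\}$. The result $\bar\alpha\ge\alpha$ is positive, and
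\[
\|\bar\alpha\|_1\le(1+\tau)^2\|\alpha\|_1+\tau\le\|\alpha\|_1+4\tau.
\]
It is determined by a monotone map between two ordered sets of size $O(\tau^{-1}\log(L/\tau))$. There are $(L/\tau)^{O(1/\tau)}$ such maps.

Let $\Pi$ consist of all profiles $\pi_k=\|(\bar\alpha_k,\bar\alpha'_k)\|_q$ formed from four such maps that satisfy $\|\pi\|_1\le1+\eta$. The profile obtained from the maximizer dominates $a$ and has sum at most $1+16\tau$. It therefore belongs to $\Pi$.
\end{proof}

\begin{proof}\longthmtitle{Theorem~\ref{thm:main}}
Since $\max_\pm\varphi_i(\pm z)=\|\Lambda_iz\|_1$, we may replace $\varphi_i(z)$ by $\|\Lambda_iz\|_1$ in~\eqref{eq:R}. Lemma~\ref{lem:profiles} then gives
\[
R(h)\le\max_{i,\pi}\|\Lambda_iG(h)D_\pi\|_{q\to1}\le(1+\eta)R(h).
\]
Hence $R\le\Rbar\le(1+\eta)K_qR$. Moreover,
\[
S_q(\Lambda_iG(h)D_\pi)\le\||\Lambda_i|\,G(|h|)D_\pi\|_{q\to1}.
\]
Column $k$ of $\Lambda_i$ has $1$-norm $\lini$ for a past row and at most $\lambda_{\rm f}$ for a future row. By H\"older's inequality and Lemma~\ref{lem:profiles}(a), the right side is at most $(1+\eta)R_0(h)$. Finally, if $f\ge0$, Theorem~\ref{thm:exact} shows that the regularized objective lies between the objective of~\eqref{eq:dro} and $(1+\eta)K_q$ times that objective.
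\end{proof}

\subsection{Proof of Optimality}
Auxiliary symbols in this subsection are local to it. For a finite set $S$ of integers and finitely supported integer sequences $g^1,\dots,g^D$, not all zero, put
\begin{equation}\label{eq:Gamma}
\Gamma=\max_{\theta\in\{\pm1\}^S}\Big(\sum_{a=1}^D\|\theta*g^a\|_r^r\Big)^{1/r}\ge1.
\end{equation}
Translate $S$ so that its least element is $1$. Let $L=\max(S\cup\{2\})$ and let $w$ be the indicator of $S$. Concatenate the $g^a$, with $L$ zeros between them and at least $L$ at both ends, and multiply by $LT^2$ to obtain $g$. The convolutions of different blocks have disjoint supports. Lemma~\ref{lem:conv} gives
\begin{equation}\label{eq:transfer}
\Gamma\le R(h)/T^2\le(1+T^{-2})\Gamma.
\end{equation}
It thus suffices to prove hardness for $\Gamma$, provided that $S$ and the supports of the $g^a$ lie in intervals of polynomial length.

A \emph{signed graph} $\mathcal G$ is a list of edges $(x,y,\sigma)\in X\times Y\times\{\pm1\}$, with repetitions allowed. We require that each endpoint of a uniformly random edge is uniform on its side. Define
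\begin{align*}
\val(\mathcal G)&=\max_{\theta\colon X\to[-1,1]}\big(\Exp_y|\Exp[\sigma\theta(x)\mid y]|^r\big)^{1/r}\\
&=\max_{\|v\|_{L_q}\le1}\Exp_x|\Exp[\sigma v(y)\mid x]|.
\end{align*}
The two expressions agree by duality. Here and below, $L_q$ norms refer to the uniform probability measure.

The next lemma is the central step. We replace each vertex by tuples of its edges, as in a degree reduction of Khot and Regev~\cite{kr}. We then store each tuple in the residues of a single time index, where periodic sequences can read it.

\begin{lemma}\label{lem:embed}
Fix $q\ge2$ and an integer $D\ge1$. From a signed graph $\mathcal G$ one can construct, in polynomial time, $S,g^1,\dots,g^D$ as above and a scale $Z>0$ such that
\[
|\Gamma/Z-\val(\mathcal G)|\le2/\sqrt D.
\]
\end{lemma}
\begin{proof}
Write $Y=\{0,\dots,n-1\}$ and put $J=4nD$. Choose distinct primes $m_1,\dots,m_D\ge(J+1)n$ of polynomial size. Consider all $D$-tuples of edges $(x,y_a,\sigma_a)$, $a\in[D]$, with a common endpoint $x$. By the Chinese remainder theorem, we can assign to these tuples distinct integers $k\ge0$ such that
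\[
k\equiv y_a+n(1-\sigma_a)/2\pmod{m_a},\qquad a\in[D].
\]
Let $S$ be the set of these integers. They can be chosen below $K=|S|\prod_am_a$, which is polynomial because $D$ is fixed. Put $I=JK$ and define
\[
g^a(jn+im_a)=(-1)^j,\qquad 0\le j<J,\quad0\le i<I,
\]
with $g^a=0$ elsewhere.

The numbers $y+jn+im_a$ with $y\in Y$, $0\le j\le J$ and $i\ge0$ are distinct. Write $k=y_a+bn+i_0m_a$, where $b=(1-\sigma_a)/2$ and $0\le i_0\le K$. The sequences $g^a(\cdot-k)$ and $\sigma_ag^a(\cdot-y_a)$ occupy, respectively, the rectangles
\[
[b,J+b)\times[i_0,I+i_0)\quad\text{and}\quad[0,J)\times[0,I)
\]
of indices $(j,i)$. They agree on the intersection. Their difference therefore has at most $2(I+JK)=4I$ nonzero entries, each equal to $\pm1$.

In~\eqref{eq:Gamma}, replace every shift $g^a(\cdot-k)$ by $\sigma_ag^a(\cdot-y_a)$. The objective changes by at most $|S|(4ID)^{1/r}$. Set $Z=(DIJn)^{1/r}|S|/n$. Since $r\le2$, the change divided by $Z$ is at most
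\begin{equation}\label{eq:boundary}
n(n^2D)^{-1/r}\le1/\sqrt D.
\end{equation}

The sequences $g^a(\cdot-y)$, $y\in Y$, have disjoint supports of size $IJ$. For uniform $k\in S$, the vertex $x$ is uniform. Given $x$, the $D$ edges are independent and uniform among the edges at $x$. In particular, each $y_a$ is uniform. The modified objective divided by $Z$ is therefore
\[
\Big(\frac1D\sum_a\Exp_y\big|\Exp_k[\sigma_a\theta_k\mid y_a=y]\big|^r\Big)^{1/r}.
\]
By duality, its maximum over $\theta$ is
\begin{equation}\label{eq:average}
\max_{v_1,\dots,v_D}\Exp_k\Big|\frac1D\sum_a\sigma_av_a(y_a)\Big|,
\end{equation}
where $(a,y)\mapsto v_a(y)$ has $L_q$ norm at most $1$.

Let $\bar v=\frac1D\sum_av_a$, so that $\|\bar v\|_{L_q}\le1$. Given $x$, the average in~\eqref{eq:average} has mean $\Exp[\sigma\bar v(y)\mid x]$. Its conditional variance, averaged over $x$, is at most $D^{-2}\sum_a\|v_a\|_{L_2}^2\le1/D$, because $q\ge2$. Thus~\eqref{eq:average} is at most $\val(\mathcal G)+1/\sqrt D$. Taking all $v_a$ equal and using Jensen's inequality shows that it is at least $\val(\mathcal G)$. Together with~\eqref{eq:boundary}, this proves the lemma.
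\end{proof}

The error in Lemma~\ref{lem:embed} is additive, so we need hard signed graphs whose value is bounded away from zero. They come from the reduction of Raghavendra and Steurer~\cite{rs}, stated there for $q=\infty$, with the decoding argument of~\cite{kkmo}. We prove it in the form we need and claim no novelty for the method.

\begin{lemma}\label{lem:ug}
Assume (UGC), and let $q\ge2$ and $1\le\kappa<K_q$. There are constants $c_1>\kappa c_0>0$ such that it is NP-hard to distinguish $\val(\mathcal G)\ge c_1$ from $\val(\mathcal G)\le c_0$.
\end{lemma}
\begin{proof}
Choose $M\in[-1,1]^{n_1\times n_2}$ and $a_j,b_i,\beta$ as in~\eqref{eq:vectors} such that, with $\rho_{ji}=\langle a_j,b_i\rangle$ and $m_0=\|M\|_{q\to1}$,
\[
s_0:=\sum_{j,i}M_{ji}\beta_i\rho_{ji}>\kappa m_0>0.
\]
By density we may take $M$ and the unit vectors rational. Fix a rational $\gamma\in(0,1)$ with $(1-\gamma)^2s_0>\kappa(m_0+2\gamma)$, and put $C=\sum_{j,i}|M_{ji}|$.

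Given a unique game, let $X=V'\times\{\pm1\}^{\mathcal A}$ and $Y=V\times[n_2]\times\{\pm1\}^{\mathcal A}$. Draw a game edge $e=(v,v')$, indices $j,i$ and a sign vector $z$ uniformly. Draw independent signs $z'_{\psi_e(l)}$ with means $(1-\gamma)\rho_{ji}z_l$, and an independent sign $\sigma$ with mean $M_{ji}$. Output the edge $((v',z'),(v,i,z),\sigma)$. Both endpoints are uniform. Given $e$, the probabilities are rational with a fixed denominator, so this law is a signed graph of polynomial size.

Let $\mathsf T_\rho$ multiply each monomial of degree $d$ by $\rho^d$. For $\theta=(\theta_{v'})_{v'\in V'}$ with values in $[-1,1]$, put
\begin{gather*}
F_v^0(z)=\Exp_{e=(v,v')}\theta_{v'}(z\circ\psi_e^{-1}),\qquad F_v=\mathsf T_{1-\gamma}F_v^0,\\
\Phi(F)=\Big(\sum_i\Big\|\sum_jM_{ji}\mathsf T_{\rho_{ji}}F\Big\|_{L_r}^r\Big)^{1/r}.
\end{gather*}
Then $\Phi$ is a seminorm, $\Phi(F)\le C\|F\|_{L_2}$, and
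\begin{equation}\label{eq:valPhi}
n_1n_2^{1/r}\val(\mathcal G)=\max_\theta(\Exp_v\Phi(F_v)^r)^{1/r}.
\end{equation}

\emph{Completeness.} Suppose that $\ell$ satisfies a fraction $1-\gamma$ of the edges, and take $\theta_{v'}(z)=z_{\ell(v')}$. Pairing the $i$-th function in $\Phi$ with $\beta_iz_{\ell(v)}$ gives $\Phi(F_v)\ge s_0\Exp_z[F_v(z)z_{\ell(v)}]$. Averaging over $v$ shows that~\eqref{eq:valPhi} is at least $(1-\gamma)^2s_0$.

\emph{Soundness.} Choose $d$ with $2C(1-\gamma)^d<\gamma$. Call $v$ \emph{good} if the part of $F_v^0$ of degree at most $d$ has all influences at most $\tau$. We claim that $\Phi(F_v)\le m_0+\gamma$ for good $v$, if $\tau$ is small enough, independently of $\mathcal A$.

Let $P$ be the part of $F_v$ of degree at most $d$. Then $\|F_v-P\|_{L_2}\le(1-\gamma)^d$, and $|F_v|\le1$ on the cube. Let $\Phi'$ be defined like $\Phi$, with Gaussian inputs. Apply (F2) to the polynomials $\sum_jM_{ji}\mathsf T_{\rho_{ji}}P$ with $\chi=|\cdot|^r$, and to $P$ with $\chi=\textup{dist}(\cdot,[-1,1])^2$. As $\tau\to0$, we obtain $\Phi(P)\le\Phi'(P)+o(1)$. We also obtain that the Gaussian $L_2$ norm of $\textup{dist}(P,[-1,1])$ is at most $(1-\gamma)^d+o(1)$.

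Let $W$ be a standard Gaussian matrix with rows indexed by $\mathcal A$. By multilinearity,
\[
\Exp[P(Wa_j)\mid Wb_i]=(\mathsf T_{\rho_{ji}}P)(Wb_i).
\]
Jensen's inequality, followed by clipping each $P(Wa_j)$ to $[-1,1]$, gives
\begin{align*}
\Phi'(P)&\le\big(\Exp\|M^T(P(Wa_j))_j\|_r^r\big)^{1/r}\\
&\le m_0+C(1-\gamma)^d+o(1).
\end{align*}
Hence $\Phi(F_v)\le m_0+2C(1-\gamma)^d+o(1)$, which proves the claim. Fix such a $\tau$.

Suppose that a fraction $\zeta$ of the vertices $v$ are not good. Label each of them by a variable of influence greater than $\tau$. For each $v'$, list the variables with influence at least $\tau/2$ on the part of $\theta_{v'}$ of degree at most $d$. There are at most $2d/\tau$ of them. Label $v'$ by a random member of its list, or arbitrarily if the list is empty. Influences are convex and at most $1$. So, for a fraction at least $\tau/2$ of the edges at a vertex $v$ that is not good, the list contains $\psi_e(\ell(v))$. The expected fraction of satisfied edges is at least $\zeta\tau^2/(4d)$.

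If only a sufficiently small constant fraction of the game can be satisfied, then $\zeta$ is small for every $\theta$, and
\[
\Exp_v\Phi(F_v)^r\le(m_0+\gamma)^r+\zeta C^r\le(m_0+2\gamma)^r.
\]
The lemma follows from~\eqref{eq:valPhi} and the choice of $\gamma$.
\end{proof}

For parts (ii) and (iii) we use \emph{Sidon sets}, in which each nonzero difference occurs at most once. One such set is $\{x+2nx^2:x\in[n]\}$, since a difference determines both $x-x'$ and $x^2-x'^2$. Sets of this kind were used for circulant graphs in~\cite{cgv}. The relation between Max-Cut and unstructured $\infty\to r$ norms appears in~\cite{ho}.

\begin{proof}\longthmtitle{Theorem~\ref{thm:hard}}

\emph{Part (i).} Take $c_0,c_1$ from Lemma~\ref{lem:ug}, and fix $D$ such that $c_1-2/\sqrt D>\kappa(c_0+2/\sqrt D)$. Apply Lemma~\ref{lem:embed} and~\eqref{eq:transfer}, padding so that $T$ is large enough to preserve the strict inequality.

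\emph{Part (ii).} Here $r>2$. Let $M\ne0$ be an integer matrix with $n$ rows, and put $B=\lceil n^{1/(r-2)}\rceil$. Let $S=\{s_{jb}:j\in[n],\,b\in[B]\}$ be a Sidon set as above. For each column $i$, put $g^i(-s_{jb})=M_{ji}$, and $g^i=0$ elsewhere. Write $\bar\theta_j=B^{-1}\sum_b\theta_{s_{jb}}$. Then $(\theta*g^i)(0)=B(M^T\bar\theta)_i$, and every other entry of $\theta*g^i$ has at most one nonzero summand. Hence
\[
\Gamma^r=B^r\|M^T\|_{\infty\to r}^r+B(nB-1)\sum_{j,i}|M_{ji}|^r.
\]
Averaging over random signs shows that $\sum_{j,i}|M_{ji}|^r\le\|M^T\|_{\infty\to r}^r$. Since $nB^2\le B^r$, the number $\Gamma/B$ approximates $\|M^T\|_{\infty\to r}$ within a factor $2$. Now use (F1).

\emph{Part (iii).} We reduce from Max-Cut. Identify the vertex set with a Sidon set $V\subseteq[2b,3b)$, where $b$ is polynomially bounded. Put $L=8b$ and $S=\{0,\dots,L-1\}$, and let $C_d=\sum_t\theta_t\theta_{t+d}$. We first encode the maximum cut by an integer combination of the $C_d$.

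For $0\le s<4b$, write $\alpha_s=\theta_s$, $\beta_s=\theta_{L-1-s}$ and
\[
P_s=C_{L-1-s}=\sum_{i+j=s}\alpha_i\beta_j.
\]
The function $\Psi_1=P_{2b-1}+P_{2b-2}$ is maximal exactly when all $\alpha_i,\beta_i$ with $i<2b$ are equal. A global sign change preserves every $C_d$, so take their common value to be $1$. For such $\theta$ and $2b-1\le s<4b$,
\[
P_s=4b-1-s+\sum_{i=2b}^s(\alpha_i+\beta_i).
\]
Thus $\Delta_s:=P_s-P_{s-1}=\alpha_s+\beta_s-1$ for $2b\le s<4b$. Among these $\theta$, the function $\Psi_2=\sum_{s\in[2b,4b)\setminus V}\Delta_s$ is maximal exactly when $\alpha_s=\beta_s=1$ for all $s\notin V$.

Only the variables $\alpha_v,\beta_v$ with $v\in V$ remain free. Let $\{i,j\}$ be an edge and $d=|i-j|<b$. The free $\alpha$'s are more than $2b$ positions from the free $\beta$'s. By the Sidon property and reversal symmetry,
\[
C_d=\alpha_i\alpha_j+\beta_i\beta_j+\sum_{v\in V}n_{dv}(\alpha_v+\beta_v)+\textup{const},
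\]
with known $n_{dv}\in\{0,1,2\}$. Let $\Psi_3$ be the sum over the edges of $\sum_vn_{dv}\Delta_v-C_d$. Its maximum over the free variables is a known constant plus four times the maximum cut.

Choose a polynomially bounded integer $B>2\max|\Psi_2|+2\max|\Psi_3|$, with maxima over all sign vectors. Since the $\Psi_j$ are integer valued, maximizing
\[
\Psi=B^2\Psi_1+B\Psi_2+\Psi_3=:\sum_{d=1}^{L-1}\rho_dC_d
\]
maximizes $\Psi_1$, then $\Psi_2$, then $\Psi_3$. So $\max\Psi$ is also a known constant plus four times the maximum cut.

The integers $\rho_d$ are polynomially bounded. For each $d$, take $|\rho_d|$ copies of the sequence with entry $1$ at $0$, entry $\textup{sign}(\rho_d)$ at $d$, and zeros elsewhere. Each copy contributes
\[
2^{r-1}\big(L-d+\textup{sign}(\rho_d)C_d\big)+2d
\]
to the sum in~\eqref{eq:Gamma}. Therefore $\Gamma^r$ is a known constant plus $2^{r+1}$ times the maximum cut. Also $\Gamma^r\le2^rT$. By~\eqref{eq:transfer}, approximating $R(h)$ within $1+T^{-2}$ gives $\Gamma^r$ with additive error $O(1/T)$. For large $T$ this determines the maximum cut.

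\emph{The optimal value.} Take one of these instances, with $h_0=\col(g_0,-1)$. Use $p=N$ channels with the same weights, which leaves $R$ unchanged. Let the offline record of channel $i$ be a unit impulse at time $i$, so that $\widehat Y_{\rm p}$ is the identity. With any persistently exciting input record, set
\[
\hat u_{\rm ini}=\widehat U_{\rm p}g_0,\quad\hat y_{\rm ini}=g_0,\quad y^{\rm ref}=\widehat Y_{\rm f}g_0,
\]
and take $\eps=1$ and $\mathcal U=\real^{m\Tf}$. Then $c(\hat\xi,h_0)=0$, and for all $h\in H$,
\[
c(\hat\xi,h)\ge\|g-g_0\|_1\ge R_0(h-h_0)\ge R(h_0)-R(h).
\]
By Theorem~\ref{thm:exact}, the optimal value of~\eqref{eq:dro} is $R(h_0)$.
\end{proof}

\section{Examples}\label{sec:examples}
Both examples are analytical and use $q=\infty$.

\subsection{The Quadcopter Tuning}
The case study in~\cite{source} has $\Tini=1$, $L=31$, $N=184$, $\lini=10^5$ and output weight $200$. Suppose that all entries of $g$ have the same magnitude $a\ge1$. Then $R_0(h)=10^5(184a+1)$. Bound each term of~\eqref{eq:Rbar} by the sum of the absolute entries of its matrix. The interval $[L]$ contributes at most
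\[
\big(R_0(h)+6000\cdot184a\big)/31\le1.06\,R_0(h)/31.
\]
Any other interval $I$ involves only $|I|$ offline samples, and contributes at most $10^5(a+1)+6000a$. Hence $\Rbar(h)<R_0(h)/29$. For such $g$, the same ambiguity set is covered by a penalty more than $29$ times smaller.

\subsection{Retuning the Radius Does Not Close the Gap}
Consider $x(t+1)=u(t)$, $y(t)=x(t)+v(t)$, with $\Tini=\lini=1$ and $\Tf=2n$, where $n$ is a power of two. Let $T=7L$. Let $\hat u$ and $\hat y$ be unit impulses at times $3L$ and $3L+1$, and let $\hat u_{\rm ini}=\hat y_{\rm ini}=0$. Then $u=(g_{3L-1},\dots,g_{3L-2n})$. Take $f=\sum_k\max\{|y_k|-2,0\}$, so that $\varphi=\|\cdot\|_1$ and $R_0(h)=\|g\|_1+1$.

Let $s\in\{\pm1\}^n$ be the Rudin--Shapiro sequence, whose Fourier transform is bounded by $\sqrt{2n}$~\cite{rudin}. Let $\mathcal U$ be the segment between $u^0=\col(\mathbf 1_n,0)$ and $u^1=\col(0,2s)$. Let $g^0,g^1$ produce these inputs and vanish elsewhere. Both are feasible and padded, and both have nominal cost zero.

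The $1$-norm increases from $n$ to $2n$ along $\mathcal U$. Thus $g^0$ is the unique minimizer of $c+\eps'R_0$ for every $\eps'>0$. Lemma~\ref{lem:conv} with $\theta=\mathbf 1_L$ gives $R(h^0)\ge n$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\Gamma(g^1)\le\sqrt{2L}\cdot\sqrt L\cdot2\sqrt{2n},
\]
so $R(h^1)\le4\sqrt n+1$. For any radius $\eps>0$ and any tuning $\eps'>0$, the input chosen by the norm regularizer therefore has worst-case cost at least $\sqrt n/5$ times the optimum of~\eqref{eq:dro}. The input chosen by Algorithm~\ref{alg} is within a factor $1.783$ of the optimum.

\section{Conclusion}\label{sec:conclusion}
For Hankel data, the norm regularizer of~\cite{source} can overstate the cost of distributional robustness by a factor that grows with the horizon, and it can select correspondingly poor inputs. For sums of stage costs, the polynomial-time approximation threshold is $1$ for $q=1$, infinite for $1<q<2$, and $K_q<1.783$ for $q\ge2$. The lower bounds assume $\mathrm P\ne\mathrm{NP}$, and the sharp constant also uses (UGC). The instances that give these thresholds penalize the output only at selected times. For equal weights we have proved that exact evaluation is NP-hard for every $q>1$, but we have not determined the best approximation factor in that special case.

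\end{document}
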